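\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\F{\mathbb F}
\def\A{\mathcal A}\def\HH{\mathcal H}\def\NN{\mathcal N}\def\SS{\mathcal S}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\coker}{coker}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Free periodic homeomorphisms of $S^1\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free actions of a cyclic group of arbitrary order on $S^1\times S^n$,
$n\geqslant3$, are classified up to topological conjugacy. In contrast with
involutions, a cyclic group of order divisible by four need not be determined
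up to conjugacy by its orbit space.
\end{abstract}
\maketitle

\section{Introduction and linear examples}

We classify the free actions of $C_\ell=\langle T\rangle$ on $S^1\times S^n$
up to conjugation by a homeomorphism, for all $n\geqslant3$ and all periods
$\ell\geqslant2$.

The case $\ell=2$ is due to Jahren and Kwasik \cite{JK}, with one homotopy
type supplied by \cite{BDK,JK1}. For square-free odd $\ell$, Khan \cite{K3}
gave a finite-to-one parametrization of the conjugacy classes of freely acting
cyclic subgroups, and he identified Nil groups as the obstacle for the other
odd periods. Related results are the homotopy classification for even $n$ in
\cite{GGJ}, and the study of simple homotopy types of manifolds homotopy
equivalent to a circle times a lens space in \cite{NNP}. Here there is no
condition on $\ell$, and the parametrization is a bijection.

\begin{main}
Let $n\geqslant3$ and $\ell\geqslant2$. Every free $C_\ell$-action on
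$S^1\times S^n$ is equivariantly homotopy equivalent to one of finitely many
standard actions. Fix one of these, and let $\Gamma$ be the fundamental group
of its quotient. The conjugacy classes in its equivariant homotopy type
correspond bijectively to the orbits $\A_0/\Delta$. Here $\A_0$ has index at
most two in an algebraically defined abelian group $\A$, the group $\Delta$
has order at most four and acts by automorphisms, and there is an exact
sequence
\begin{equation}\label{eq:main}
0\to P\to\A\to\NN\oplus Z\to0 .
\end{equation}
The group $P$ is a quotient of $L^s_{n+2}(\Gamma)$, the finite group $\NN$
records the normal invariant, and $Z\subset\Wh(\Gamma)$ records the Whitehead
torsion.
\end{main}

The precise statements are Theorems \ref{thm:hom} and \ref{thm:conj}. The
three terms are calculated in section 3. The answers involve Whitehead groups,
class groups and $NK_1$ of cyclic groups, which we leave as they stand. When
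$8\mid\ell$ and $T$ acts by $-1$ on $H_1$, we also leave Cappell's groups
$\UNil^s$, and one homomorphism into them, unevaluated. The bijection itself
holds in all cases.

We follow the three steps of \cite{JK}: homotopy types of quotients, surgery,
and the passage from quotients to actions. The additional ingredients are
these.

$\bullet$ The homotopy equivalences to a quotient, simple or not, are made
into an abelian group modulo homeomorphism. No $h$-cobordism indeterminacy
remains, and Nil elements need no separate treatment.

$\bullet$ For even $\ell>2$ there are nonorientable quotients with fundamental
group $C_\ell*_{C_{\ell/2}}C_\ell$. We determine their homotopy types and
their surgery obstruction maps.

$\bullet$ We keep track of the homomorphism $\Gamma\to C_\ell$. Modulo
homeomorphisms, at most one nontrivial self-equivalence respects it. For
$\ell>2$ this homomorphism cannot in general be forgotten
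(Proposition \ref{prop:quot}).

Sections 2, 3 and 4 contain the three steps. In section 5 we count actions,
and the appendix contains a $\UNil$ calculation.
\medskip

Put $N=n+1$. A free action has a quotient $Q^N$ and an epimorphism
$\varphi:\Gamma=\pi_1Q\to C_\ell$ with infinite cyclic kernel. By covering
space theory, two actions are conjugate if and only if there is a homeomorphism
of quotients commuting with $\varphi$. They are equivariantly homotopy
equivalent if and only if there is such a homotopy equivalence. Conversely,
every closed manifold homotopy equivalent to $Q$, with the induced $\varphi$,
is the quotient of an action. Indeed, its $\ell$-fold cover is homotopy
equivalent, and hence homeomorphic, to $S^1\times S^n$ \cite[\S3.1]{JK}.

Let $\varepsilon$ and $v$ be the characters by which $\Gamma$ acts on
$\ker\varphi$ and on $\pi_nQ\cong\Z$. Both factor through $C_\ell$, and
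$w=\varepsilon v$ is the orientation character. Let $F$ be the maximal finite
normal subgroup of $\Gamma$, and put $d=|F|$. We identify finite subgroups of
$\Gamma$ with their images in $C_\ell$.

\begin{lm}\label{lm:pi}
One of the following holds.

{\rm(A)} $\varepsilon=1$ and $\Gamma\cong\Z\times F$. The pair
$(\Gamma,\varphi)$ is classified by a root of unity $\lambda$ of order
$\ell/d$, up to inversion. There is one nontrivial automorphism commuting with
$\varphi$ if $\lambda=\pm1$, and none otherwise.

{\rm(B)} $\varepsilon\ne1$, $\ell=2d$, and $\Gamma=G_1*_FG_2$, where
$G_i=\langle g_i\rangle$ has order $\ell$, $g_1^2=g_2^2$ and
$\varphi(g_i)=T$. Modulo inner automorphisms, the only nontrivial automorphism
commuting with $\varphi$ is the interchange of $g_1$ and $g_2$.
\end{lm}

\begin{proof}
Central extensions of $C_\ell$ by $\Z$ are abelian and are classified by
$\mathrm{Ext}(C_\ell,\Z)$. They are the groups
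$\{(s,T^j)\in\R\times C_\ell: e^{2\pi is}=\lambda^j\}$ with $\lambda^\ell=1$.
Changing the generator of the kernel inverts $\lambda$. Since
$\mathrm{Hom}(C_\ell,\Z)=0$, an automorphism commuting with $\varphi$ is
determined by its sign on the kernel. This proves (A).

If $\varepsilon\neq1$, let $t$ generate $\ker\varphi$ and let $g_1$ lift $T$.
Conjugation by $g_1$ both fixes and inverts $g_1^\ell$, so $g_1^\ell=1$. Put
$g_2=tg_1$. The automorphisms in question are $t\mapsto t^{\pm1}$,
$g_1\mapsto t^jg_1$, and those with $j$ even are inner.
\end{proof}

\begin{ex}[The standard actions]\label{ex:std}
In each case $\Gamma$ acts freely and isometrically on $\R\times S^n$, with
quotient $X$. The kernel of $\varphi$ preserves the orientation of $S^n$, so
the corresponding cover of $X$ is $S^1\times S^n$.

\emph{Type A.} The data are $\lambda$ and a character $v$ of $C_\ell$. If
$d=2$, we require $v(T^{\ell/2})=(-1)^{n+1}$. If $d\geqslant3$, we require
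$n=2k-1$ and $v=1$, and we also choose $q\in(\Z/d)^\times$.

Write $\Gamma=\langle t\rangle\times F$, choosing $v(t)=1$ if $v|F\ne1$. Put
$t(s,x)=(s+1,Bx)$, where $B=1$ if $v(t)=1$, and otherwise $B$ is the reflection
in the last coordinate. The group $F$ acts on the factor $S^n$ only. Its
generator $T^{\ell/d}$ acts by $-1$ if $d=2$, and by
$\diag(\zeta^q,\zeta,\dots,\zeta)$ with $\zeta=e^{2\pi i/d}$ if $d\geqslant3$.
Thus $X$ is a product or twisted product of $S^1$ with $S^n$ or $RP^n$, or the
product of $S^1$ with a lens space.

\emph{Type B.} Put $g_1(s,x)=(-s,A_1x)$ and $g_2(s,x)=(1-s,A_2x)$. If
$\ell=2$, then $A_i=-1$ and $X=RP^{n+1}\#RP^{n+1}$. If $\ell>2$, we require
$n=2k-1$, choose $q_1,q_2\in(\Z/\ell)^\times$ with $q_1\equiv q_2\pmod d$, and
put $A_i=\diag(\zeta^{q_i},\zeta,\dots,\zeta)$ with $\zeta=e^{2\pi i/\ell}$.
Then $X$ is a union of twisted $I$-bundles over two lens spaces. The
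possibility $q_1\ne q_2$ occurs exactly when $4\mid\ell$.
\end{ex}

\section{Homotopy classification}

\begin{thm}\label{thm:hom}
Every free action is equivariantly homotopy equivalent to a standard action.
A complete set of invariants is $(\lambda^{\pm1},v,\pm q)$ in type A, and the
unordered pair $\{q_1,q_2\}$ up to a common sign in type B. The parameters
$q,q_i$ are omitted when they do not occur in Example \ref{ex:std}.
\end{thm}

We use the classical method for spherical space forms. Let
$\chi\in H^{n+1}(\Gamma;\Z^v)$ be the first Postnikov invariant of $Q$, that
is, the Euler class of $S^n\to Q\to B\Gamma$.

\begin{lm}\label{lm:tate}
Let $H\subset\Gamma$ be finite. Then $H^n(H;\Z^v)=0$, the groups
$H^{n\pm1}(H;\Z^v)$ are cyclic of order $|H|$, and $\chi|H$ is a generator.
If $|H|=2$, its generator has $v=(-1)^{n+1}$. If $|H|>2$, then $n$ is odd and
$v|H=1$.
\end{lm}

\begin{proof}
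The space $\widetilde Q/H$ is finite dimensional. By the Gysin sequence,
multiplication by $\chi|H$ is an isomorphism in high degrees, for all
coefficients. Dimension shifting gives
$\widehat H^j(H;\Z)\cong\widehat H^{j+n+1}(H;\Z^v)$ for all $j$. Take
$j=-2,-1,0$. For the last assertions, recall that $H$ is cyclic. Its
cohomology in positive degrees lies in even degrees if $v|H=1$. Otherwise it
lies in odd degrees and has order two.
\end{proof}

\begin{lm}\label{lm:real}
Let $Q,Q'$ be two quotients, let $\alpha:\Gamma\to\Gamma'$ be an isomorphism
with $v'\alpha=v$, and let $\nu=\pm1$. A homotopy equivalence inducing $\alpha$
on $\pi_1$ and $\nu$ on $\pi_n$ exists if and only if $\alpha^*\chi'=\nu\chi$.
\end{lm}

\begin{proof}
This is the condition for $(\alpha,\nu)$ to be induced by a map of $n$-th
Postnikov stages. The map from $Q'$ to its $n$-th stage is $(n+1)$-connected
and $\dim Q=n+1$, so we obtain a map $Q\to Q'$. Both universal covers are
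homotopy spheres, so this map is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
For a cyclic group, let $y$ be the Euler class of the character sending the
chosen generator to $\zeta$.

\emph{Case A.} By Lemma \ref{lm:tate} and the Wang sequence,
$H^{n+1}(\Gamma;\Z^v)$ is the subgroup of $H^{n+1}(F;\Z^v)\cong\Z/d$ fixed by
multiplication by $v(t)$. It contains the generator $\chi|F$. So if
$d\leqslant2$, there is only one possible $\chi$. If $d\geqslant3$, then $v=1$
and $\chi|F=qy^k$ with $q$ a unit. The remaining restrictions in
Example \ref{ex:std} follow from Lemma \ref{lm:tate}.

\emph{Case B.} Lemma \ref{lm:tate} determines $v$, and forces $n$ to be odd if
$\ell>2$. By the Mayer--Vietoris sequence, $\chi$ is determined by the
generators $\chi|G_1$ and $\chi|G_2$, which agree on $F$. There is one
possibility if $\ell=2$. Otherwise $\chi|G_i=q_iy^k$ with
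$q_1\equiv q_2\pmod d$.

The standard actions have exactly these Euler classes. An automorphism
commuting with $\varphi$ is the identity on $F$ in case A, and preserves or
interchanges $q_1,q_2$ in case B. Now apply Lemma \ref{lm:real}.
\end{proof}

\section{Surgery calculations}

\subsection{Homotopy equivalences modulo homeomorphism}
Let $X$ be a standard quotient. Let $\SS^{h/s}(X)$ be the set of homotopy
equivalences $f:M\to X$ from closed topological manifolds, where $f$ and $f'$
are identified if $f'g\simeq f$ for some homeomorphism $g$. This set is
studied in \cite{JK2,K3}. It contains the simple structure set $\SS^s(X)$. All
our groups are virtually cyclic, so the surgery, realization and $s$-cobordism
theorems are available also for $N=4$ \cite{FQ}.

All $L$-groups are taken with the character $w$, unless we say otherwise. Let
$\HH_j(\pi)$ be the homology of $B\pi$ with $w$-twisted coefficients in the
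$1$-connective quadratic $L$-spectrum. Ranicki's simple structure groups
\cite[\S\S15, 18, Appendix A]{R3} fit into an exact sequence
$$\HH_{N+1}(\Gamma)\xrightarrow{\sigma}L^s_{N+1}(\Gamma)\to S_{N+1}(\Gamma)
\to\HH_N(\Gamma)\xrightarrow{\sigma}L^s_N(\Gamma).$$

\begin{lm}\label{lm:BG}
The map $X\to B\Gamma$ induces $[X,G/Top]\cong\HH_N(\Gamma)$ and
$\SS^s(X)\cong S_{N+1}(\Gamma)$.
\end{lm}

\begin{proof}
Up to homotopy, $B\Gamma$ is obtained from $X$ by attaching cells of dimension
at least $N$. The homotopy of the coefficient spectrum starts in degree $2$.
So the relative homology vanishes in degrees at most $N+1$. Apply the five
lemma and \cite[18.5]{R3}.
\end{proof}

Let $\partial:\widehat H^{N+1}(\Z/2;\Wh(\Gamma))\to L^s_N(\Gamma)$ be the
Rothenberg boundary. Define
\begin{gather*}
P=\coker\bigl(\HH_{N+1}(\Gamma)\to L^s_{N+1}(\Gamma)\bigr),\qquad
\NN=\ker\bigl(\HH_N(\Gamma)\to L^s_N(\Gamma)\bigr),\\
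Z=\{z\in\Wh(\Gamma):\ \bar z=(-1)^{N+1}z,\ \partial[z]=0\}.
\end{gather*}

We need a variant of Wall's odd-dimensional construction \cite[Ch.~6]{W1} in
which torsion is retained. Consider $(N+1)$-dimensional quadratic Poincar\'e
complexes $C$ of finite based $\Z\Gamma$-modules \cite{R1}. Let $\tau(C)$ be
the torsion of the duality map. Contractible complexes realize all elements
$x+(-1)^{N+1}\bar x$. By the Rothenberg sequence, the values of $\tau$
therefore form precisely the group $Z$.

Declare $C\sim C'$ if $\tau(C)=\tau(C')$ and $[C\oplus E]=[C'\oplus E]$ in
$L^s_{N+1}(\Gamma)$, where $E$ is a complex with $\tau(E)=-\tau(C)$. This does
not depend on $E$, because $[C\oplus E]+[C'\oplus E']=[C\oplus E']+[C'\oplus E]$
for any other choice $E'$. The equivalence classes form an abelian group $W$
under direct sum, and
$$0\to L^s_{N+1}(\Gamma)\to W\xrightarrow{\tau}Z\to0$$
is exact. Define $\A$ as the pushout
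$$\A=\bigl(S_{N+1}(\Gamma)\oplus W\bigr)\big/\{(x,-x):x\in L^s_{N+1}(\Gamma)\}.$$
The exact sequence \eqref{eq:main} follows at once. In each case below we will
verify the following condition.
\begin{equation}\tag{$*$}
\text{The maps from $\HH_N(\Gamma)$ to $L^s_N(\Gamma)$ and to $L^h_N(\Gamma)$
have the same kernel.}
\end{equation}

\begin{prop}\label{prop:A}
The group $W$ acts on $\SS^{h/s}(X)$. If $(*)$ holds, then
$(y,u)\mapsto u\cdot y$ induces a bijection $\A\to\SS^{h/s}(X)$.
\end{prop}

\begin{proof}
Let $V\to X\times I$ be a normal bordism between homotopy equivalences
$f_i:M_i\to X$, $i=0,1$. Its quadratic kernel $K(V)$ is a Poincar\'e complex,
chain equivalent to each $C_*(\widetilde V,\widetilde M_i)$. Give it the
simple homotopy type of $C_*(\widetilde V,\widetilde M_0)$, and call its class
$\theta(V)\in W$. There are three properties.

(a) $\tau\theta(V)=\pm(\tau(f_1)-\tau(f_0))$, with a fixed sign. Indeed,
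duality between $(V,M_0)$ and $(V,M_1)$ is simple. The two equivalences from
the fibre of $C_*(\widetilde V)\to C_*(\widetilde X)$ to
$C_*(\widetilde V,\widetilde M_i)$ have torsions $\tau(f_i)$, up to a common
sign.

(b) $\theta(V\cup_{M_1}V')=\theta(V)+\theta(V')$. The quadratic kernel of a
union along a homotopy equivalence is the direct sum of the kernels. This
identification is simple, by the based exact sequence of the triple
$(V\cup V',V,M_0)$.

(c) If $\tau(f_0)=\tau(f_1)$, then $\theta(V)$ is the simple surgery
obstruction of $V$, regarded as a normal map to $M_0\times I$. If it vanishes,
then $f_0=f_1$ in $\SS^{h/s}(X)$, by surgery and the $s$-cobordism theorem.

Every $u\in W$ equals $\theta(V)$ for some $V$ starting at a given $f_0$. To
see this, first use Wall realization to obtain the image of $u$ in
$L^h_{N+1}(\Gamma)$. The remaining difference has torsion of the form
$x+(-1)^{N+1}\bar x$, which we remove by attaching an $h$-cobordism. What is
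left lies in $L^s_{N+1}(\Gamma)$ and is removed by simple Wall realization.

The other end of $V$ depends only on $u$ and $f_0$. Suppose that $V,V'$ start
at $f_0$ and $\theta(V)=\theta(V')$. Let $\overline V$ be $V$ turned upside
down. By (b), $\theta(\overline V\cup V')=\theta(\overline V\cup V)$. This is
zero, since a double is normally bordant rel boundary to a product. So the two
ends agree, by (c). We have thus defined an action of $W$ whose orbits are the
normal bordism classes. On $\SS^s(X)=S_{N+1}(\Gamma)$, the subgroup
$L^s_{N+1}(\Gamma)$ acts by the usual translations.

If $u\cdot y=y'$ with $y,y'$ simple, then $\tau(u)=0$ by (a). So
$u\in L^s_{N+1}(\Gamma)$, which proves injectivity. By $(*)$, every homotopy
equivalence is normally bordant to a simple one, which proves surjectivity.
\end{proof}

\subsection{Cyclic groups}\label{ss:facts}
When $n=2k-1$, put
$$c=\left[\tfrac{k-1}2\right],\qquad
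r=\left[\tfrac d2\right]\ (k\text{ even}),\qquad
r=\left[\tfrac{d-1}2\right]\ (k\text{ odd}).$$
We use the following known results; see \cite[\S13A]{W1},
\cite[Chs.~2, 3]{W2} and \cite{HT}.

\begin{enumerate}
\item[(W1)] For $F$ cyclic of order $d$ and $w=1$, we have
$L^s_{2k}(F)=L_{2k}(1)\oplus\Z^r$ and $L^s_1(F)=0$. The group $L^s_3(F)$
vanishes for odd $d$. For even $d$ it is $\Z/2$, is detected by the projection
to $C_2$, and is generated by the product of a Kervaire problem with a circle
generating $F$. The group $\Wh(F)$ is free abelian with trivial involution.
\item[(W2)] For $G$ cyclic of order $2d$ and $w\ne1$, the groups $L^s_j(G)$,
$j=0,1,2,3$, have orders $2,1,2,1$ if $d$ is odd, and $1,1,2,4$ if $d$ is even.
In even degrees they are detected by the Arf invariant. For odd $d$ they come
from the subgroup $C_2$.
\end{enumerate}

For cyclic groups and for the groups of type B, the Atiyah--Hirzebruch spectral
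sequence for $\HH_*$ collapses. At the prime $2$ this follows from \cite{TW}.
At odd primes, every differential with nonzero source and target would go from
a torsion group to a torsion-free group. So the filtration quotients of
$\HH_j(\pi)$ are
\begin{equation}\label{eq:gr}
H_{j-4i}(\pi;\Z^w)\quad\text{and}\quad H_{j-4i+2}(\pi;\Z/2),\qquad i\geqslant1.
\end{equation}
In particular, $\HH_{2k}(F)$ is the sum of $L_{2k}(1)$ and a finite group. By
(W1), the image of $\sigma$ in $L^s_{2k}(F)$ is $L_{2k}(1)$, and $\sigma$ is
onto in odd degrees.

\subsection{Type A with $d\leqslant2$}\label{ss:small}
Here $\Wh(\Gamma)=0$, so $(*)$ holds and $\A=\SS^s(X)$. Put
$b=[\frac n2]+[\frac{n-1}4]-1$. By \cite[\S3]{JK}, $\A=0$ if $d=1$. For
$X=S^1\times RP^n$, the same source gives $\A\cong(\Z/2)^{b+1}\oplus K_n$,
where $K_n=\Z$ if $n\equiv3\pmod4$ and $K_n=0$ otherwise.

The twisted product $X=S^1\tilde\times RP^n$ remains. It occurs for $n$ odd
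and $4\mid\ell$.

\begin{prop}\label{prop:twisted}
For this $X$, the group $\A$ has order $2^{b+1}$, and every homeomorphism of
$X$ acts trivially on it.
\end{prop}

\begin{proof}
Since $w(t)=-1$, the map $1-t_*$ in the Wang sequences for $\HH$, $L$ and $S$
is multiplication by $2$. Thus $\A$ is an extension of the elements of order at
most two in $S_N(F)$ by $S_{N+1}(F)/2$. By \cite[\S3.3]{JK},
$S_{N+1}(F)=\SS^s(I\times RP^n)$ has exponent two, and
$S_{N+1}(F)\oplus S_N(F)\cong(\Z/2)^{b+1}\oplus K_n$. This gives the order.

The map $\sigma$ is onto $L_{N+1}(F)$. The $2$-torsion of $L_N(F)$ lies in
$L_N(1)$, so it lifts to $2$-torsion in $\HH_N(F)$. Hence $P=0$, and $\A$
embeds in $[X,G/Top]$. This finite $2$-group is naturally a sum of groups
$H^{4i}(X;\Z_{(2)})$ and $H^{4i-2}(X;\Z/2)$. The integral groups and
$H^N(X;\Z/2)$ have order at most two. For $0<2j<n$, the group $H^{2j}(X;\Z/2)$
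has basis $a^{2j},\,ua^{2j-1}$, where $u$ and $a$ come from $H^1$ of $\Z$ and
$F$. A homeomorphism fixes $u$ and sends $a$ to $a$ or $a+u$, so it fixes this
basis.
\end{proof}

\subsection{Type A with $d\geqslant3$}

\begin{thm}\label{thm:A}
Condition $(*)$ holds, and
$$P\cong L^h_{2k}(F)/L_{2k}(1),\qquad
Z\cong\{x\in\widetilde K_0(\Z F):x^*=x\}\oplus NK_1(\Z F).$$
There is an exact sequence $0\to\Z^r\to P\to\Wh(F)/2\to0$. The order of $\NN$
is $d^c$ for odd $d$, and $2^{k-1}d^c$ for even $d$.
\end{thm}

\begin{proof}
The Tate cohomology of $\Wh(F)$ vanishes in odd degrees. The group $L^s_3(F)$
is detected in $L_3^s(C_2)=L^p_3(C_2)$. So the Rothenberg sequence shows that
$L^s_{2k}(F)\to L^h_{2k}(F)$ is injective with cokernel $\Wh(F)/2$. It also
shows that $L^s_{2k-1}(F)=L^h_{2k-1}(F)$, and this group injects into
$L^p_{2k-1}(F)$. The Shaneson--Ranicki splittings
$$L^s_j(\Gamma)=L^s_j(F)\oplus L^h_{j-1}(F),\qquad
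L^h_j(\Gamma)=L^h_j(F)\oplus L^p_{j-1}(F)$$
now show that $L^s_N(\Gamma)\to L^h_N(\Gamma)$ is injective. Hence $(*)$ holds
and $\partial=0$.

The splitting $\HH_j(\Gamma)=\HH_j(F)\oplus\HH_{j-1}(F)$ is compatible with
$\sigma$, so \S\ref{ss:facts} gives $P$. It also gives
$$|\NN|=|\HH_{2k}(F)/L_{2k}(1)|\cdot|\HH_{2k-1}(F)|\,/\,|L^s_{2k-1}(F)|.$$
By \eqref{eq:gr}, this is $d^c$ for odd $d$. For even $d$ it is
$2^{[k/2]}\cdot2^{[k/2]}d^c$, divided by $2$ when $k$ is even.

Finally, the Bass--Heller--Swan decomposition is
$$\Wh(\Gamma)=\Wh(F)\oplus\widetilde K_0(\Z F)\oplus NK_1(\Z F)\oplus NK_1(\Z F).$$
The involution is the identity on the first summand, is $x\mapsto-x^*$ on the
second, and interchanges the last two. Solving $\bar z=-z$ gives $Z$.
\end{proof}

\subsection{Type B}
For $\ell=2$ we have $\Wh(\Gamma)=0$, so $(*)$ holds, and $\A=\SS^s(X)$ is
calculated in \cite{BDK,JK1}. We may therefore assume $n=2k-1$. Then
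$w(g_i)=-1$. Write $G$ for either $G_i$. By \cite{Wa,DKR},
$\Wh(\Gamma)=NK_1(\Z F)\oplus\Wh'$, with an exact sequence
\begin{equation}\label{eq:wh}
\Wh(F)\to\Wh(G)^2\to\Wh'\to\widetilde K_0(\Z F)\to\widetilde K_0(\Z G)^2 .
\end{equation}
The first map is injective, since the Whitehead group of a cyclic group
consists of units modulo trivial units. Cappell's theorem \cite{C} therefore
gives $L^s_j(\Gamma)=\UNil^s_j\oplus L'_j$, with an exact sequence
\begin{equation}\label{eq:mv}
L^s_j(F)\to L^s_j(G)^2\to L'_j\to L^s_{j-1}(F)\to L^s_{j-1}(G)^2 .
\end{equation}
Here $\UNil_j=\UNil_j(\Z F;\Z F g_1,\Z F g_2)$. The map $\sigma$ takes values
in $L'_j$, and maps the Mayer--Vietoris sequence for $\HH_*$ to \eqref{eq:mv}.

\begin{thm}\label{thm:B}
Let $n=2k-1$ and $\ell=2d$. Condition $(*)$ holds, and
$$P\cong\UNil^s_{N+1}\oplus\ \Z^r\oplus
\begin{cases}\Z/2&k\text{ even},\\ 0&k\text{ odd},\ d\text{ odd},\\
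(\Z/2)^2&k\text{ odd},\ d\text{ even}.\end{cases}$$
The order of $\NN$ is $\frac12 4^{k-1}d^c$ if $k$ is even and $d$ is odd, and
$4^{k-1}d^c$ otherwise. The group $Z$ is the kernel of the component
$\{z\in\Wh(\Gamma):\bar z=-z\}\to\UNil^s_N$ of $\partial$.

If $8\nmid\ell$, this component is zero. In that case $\UNil^s_{N+1}$ vanishes
when $k$ and $d$ are both odd, and is $(\Z/2)^\infty\oplus(\Z/4)^\infty$
otherwise.
\end{thm}

\begin{proof}
We begin with two observations. First, $L^s_3(F)\to L^s_3(G)$ is zero. Indeed,
its source is generated by the image of the bottom filtration $H_1(F;\Z/2)$ of
$\HH_3(F)$, and $H_1(F;\Z/2)\to H_1(G;\Z/2)$ is zero. Second,
$L^s_{2k}(F)\to L^s_{2k}(G)$ is detected by the Arf invariant, which factors
through the augmentation to $L_{2k}(1)$. So it is zero for even $k$, and has
kernel $\Z^r$ for odd $k$.

\emph{Degree $N$.} By \eqref{eq:mv} there are three cases. In each of them
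$\sigma$ maps onto $L'_N$.
\begin{itemize}
\item For $k$ odd, $L'_N=\Z/2$ is the image of $L_N(1)$.
\item For $k$ even and $d$ odd, $L'_N=L^s_N(G)^2=(\Z/2)^2$. The generators are
realized by the product of $RP^2$ with a Kervaire problem.
\item For $k$ and $d$ even, $L'_N\cong L^s_{N-1}(F)=\Z/2$. The generator of
$L^s_{N-1}(F)$ comes from $H_1(F;\Z/2)\subset\HH_{N-1}(F)$. That class dies in
$\HH_{N-1}(G)$, so it lifts to $\HH_N(\Gamma)$.
\end{itemize}
The space $B\Gamma$ is a nonorientable circle bundle over $BG$ with a section.
Hence $H_j(\Gamma;\Z^w)=H_j(G;\Z^w)\oplus H_{j-1}(G;\Z)$. This has order $4d$
for even $j>0$, and order $2$ for $j=0$. Similarly, $H_j(\Gamma;\Z/2)$ has
order $4$ for $j>0$. By \eqref{eq:gr}, $|\HH_N(\Gamma)|=2\cdot4^{k-1}d^c$,
which gives $|\NN|$.

Project $\Gamma=\Z\rtimes C_\ell$ onto $\Gamma_0=\Z\rtimes C_2$ if $d$ is odd,
and onto $\Gamma_0=\Z\rtimes C_4$ if $d$ is even. The three descriptions above
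show that $L'_N$ injects into $L^s_N(\Gamma_0)$. We have $\Wh(\Gamma_0)=0$ by
\eqref{eq:wh}, since $\Wh(C_2)$, $\Wh(C_4)$, $\widetilde K_0(\Z C_2)$ and
$NK_1(\Z C_2)$ vanish. Therefore $L'_N$ injects into $L^h_N(\Gamma)$. This
proves $(*)$. It also shows that the image of $\partial$ meets $L'_N$
trivially, which gives the description of $Z$.

\emph{Degree $N+1$.} The quotients of $\HH_N(F)$ in positive filtration are
groups $H_{2j}(F;\Z/2)$, and these inject into $H_{2j}(G;\Z/2)$. The bottom
filtration $L_N(1)$ maps onto the bottom filtration $L_N(1)/2$ of $\HH_N(G)$.
Hence
\begin{equation}\label{eq:ker}
\ker\bigl(\HH_N(F)\to\HH_N(G)^2\bigr)=2L_N(1).
\end{equation}
If $k$ is even, then $L'_{N+1}=L^s_N(F)=L_N(1)\oplus\Z^r$. By \eqref{eq:ker},
the image of $\sigma$ is $2L_N(1)$, as required.

If $k$ is odd, then \eqref{eq:ker} is zero, so $\HH_{N+1}(G)^2$ maps onto
$\HH_{N+1}(\Gamma)$. Also $L'_{N+1}\cong L^s_3(G)^2\oplus\Z^r$. This settles
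the case of odd $d$. For even $d$ it remains, by (W2), to show that the image
$J$ of $\HH_{N+1}(G)\to L^s_{N+1}(G)$ has order two.

The generator of $H_1(G;\Z/2)\subset\HH_{N+1}(G)$ transfers to the generator
of $H_1(F;\Z/2)$, whose image in $L^s_{N+1}(F)$ is nonzero. So $J\neq0$.

For the upper bound, let $L'=S^n/G$ be a lens space, and let $Y$ be the
twisted $I$-bundle over $I\times L'$. As in Lemma \ref{lm:BG}, every element of
$J$ is the obstruction of a normal map $f$ to $Y$ rel boundary. Allow the
$\partial I$-bundle part of the boundary to vary. Since $Y$ retracts to its
zero section, $f$ is then normally bordant to the $I$-bundle induced from a
normal map $f'$ to $I\times L'$ rel boundary. The obstruction of $f'$ depends
additively on $f$. It lies in the \emph{oriented} group $L^s_N(G)$, and by
\S\ref{ss:facts} in its subgroup $L_N(1)=\Z/2$. When it vanishes, so does the
obstruction of $f$ in the relative group $L^s_{N+1}(F\to G)$. But
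$L^s_{N+1}(G)$ injects into this relative group, by our first observation.
Hence $|J|\leqslant2$.

For $8\nmid\ell$, Proposition \ref{prop:unil} evaluates $\UNil^s_{N+1}$ and
shows that $\UNil^s_N\cong\UNil^h_N$. So $L^s_N(\Gamma)\to L^h_N(\Gamma)$ is
injective, and $\partial=0$.
\end{proof}

\section{Topological classification up to conjugacy}

Let $E(X)$ be the group of homotopy classes of self-equivalences of $X$
commuting with $\varphi$. By section 1, the conjugacy classes in the
equivariant homotopy type of $X$ form the set $\SS^{h/s}(X)/E(X)$.

Consider the pairs $(\alpha,\nu)\in\mathrm{Aut}(\Gamma)\times\{\pm1\}$ with
$\varphi\alpha=\varphi$ and $\alpha^*\chi=\nu\chi$. Let $\Delta$ be the group
of these pairs modulo those induced by deck transformations of
$\widetilde X$. Taking the maps induced on $\pi_1$ and $\pi_n$ gives a
homomorphism $E(X)\to\Delta$. Let $\beta$ be the nontrivial automorphism in
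Lemma \ref{lm:pi}, when it exists. By section 2, $\Delta$ is generated by
those of the following pairs which occur:
\begin{itemize}
\item $(\beta,1)$, in type A with $\lambda=\pm1$, and in type B with $\ell=2$
or $q_1=q_2$;
\item $(1,-1)$, in type A with $d\leqslant2$, and in type B with $\ell=2$;
\item $(\beta,-1)$, in type B with $\ell=4$ and $q_1\ne q_2$.
\end{itemize}
For the last item, note that $q_2=-q_1$ and $q_1\equiv q_2\pmod d$ force
$d\mid2$.

A pair $(\alpha,\nu)$ acts on $\A$ by $\alpha_*$, followed by multiplication
of all quadratic structures by $\nu\varepsilon(\alpha)$. Here
$\varepsilon(\alpha)$ is the sign of $\alpha$ on $\ker\varphi$, so
$\nu\varepsilon(\alpha)$ is the degree of the corresponding map of
$\R\times S^n$.

If $d$ is odd, put $\A_0=\A$. If $d$ is even, let $\A_0$ be the kernel of
$$\kappa:\A\to\HH_N(\Gamma)\to H_{N-2}(\Gamma;\Z/2)
\xrightarrow{\varphi_*}H_{N-2}(C_\ell;\Z/2)=\Z/2,$$
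where the middle map is induced by the lowest Postnikov stage of the
coefficient spectrum. Since $\varphi\alpha=\varphi$, the map $\kappa$ is
$\Delta$-invariant.

\begin{thm}\label{thm:conj}
Let $n\geqslant3$ and $\ell\geqslant2$. The conjugacy classes of free actions
equivariantly homotopy equivalent to a given standard action are in bijection
with $\A_0/\Delta$. The standard action corresponds to $0$. The index of
$\A_0$ in $\A$ is $1$ for odd $d$ and $2$ for even $d$.
\end{thm}

The manifold $L=(\{\frac14\}\times S^n)/F$ is two-sided in $X$. As in
\cite{JK}, let $h_\eta$ be the pinch map $X\to X\vee S^{n+1}\to X$ defined by
the composite $S^{n+1}\xrightarrow{\eta}S^n\to L$. We take it to be the
identity outside a collar $I\times L$. Its square is homotopic to the identity.
It is simple, because it induces the identity on the cellular chains of
$\widetilde X$.

\begin{lm}\label{lm:aut}
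Every element of $\Delta$ is induced by a homeomorphism in $E(X)$. The kernel
of $E(X)\to\Delta$ is generated by $h_\eta$ and homeomorphisms.
\end{lm}

\begin{proof}
The pair $(1,-1)$ is realized by the reflection in the last coordinate of
$S^n$. In type B, the pairs involving $\beta$ are realized by
$(s,x)\mapsto(\frac12-s,Dx)$. Here $D=1$, except that for $\ell=4$ and
$q_1\neq q_2$ the map $D$ conjugates the first complex coordinate.

In type A, $\beta(t)=t^{-1}f$ with $f\in F$ and $v(f)=1$. Join $1$ to $f$ by a
path $A(s)$, $0\leqslant s\leqslant1$, of isometries of $S^n$ commuting with
$F$. Extend it to $\R$ by $A(s+1)=fBA(s)B$. Then $(s,x)\mapsto(-s,A(s)x)$
realizes $(\beta,1)$.

An element of the kernel lifts to a $\Gamma$-map of $\R\times S^n$ inducing the
identity on $\pi_n$. By convexity, we may assume that its $\R$-component is the
projection. Its $S^n$-component is a section of the sphere bundle
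$\widetilde X\times_\Gamma S^n\to X$. The primary difference between this
section and that of the identity lies in $H^n(X;\Z^v)$ and vanishes on
$\widetilde X$. By the Serre sequence, it comes from $H^n(\Gamma;\Z^v)$. Two
sections with the same primary difference differ by an element of
$H^{n+1}(X;\pi_{n+1}S^n)=\Z/2$. So the corresponding maps are homotopic, or
differ by $h_\eta$. It remains to realize the primary differences by
homeomorphisms.

In type B, Lemma \ref{lm:tate} identifies $H^n(\Gamma;\Z^v)$ with the cokernel
of $H^{n-1}(G;\Z^v)^2\to H^{n-1}(F;\Z^v)$. This is zero, because either $F=1$
or $y^{k-1}$ restricts to a generator.

In type A, $H^n(\Gamma;\Z^v)$ is a quotient of $H^{n-1}(F;\Z^v)$, so it has
order at most $d$. Let $R(s)$ be rotation through $2\pi s$ in the first two
real coordinates, and consider the homeomorphisms $(s,x)\mapsto(s,R(js)x)$.
The primary difference is Poincar\'e dual to the locus $R(js)x=-x$. This locus
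is cut out transversely, and consists of $j$ parallel circles, each generating
$F\subset H_1(X;\Z)$. So $j=0,\dots,d-1$ give $d$ distinct classes.
\end{proof}

\begin{lm}\label{lm:eta}
Let $[h_\eta]\in\A$ be the class of $h_\eta$. It is zero if $d$ is odd, and
$\kappa[h_\eta]\neq0$ if $d$ is even.
\end{lm}

\begin{proof}
As in Lemma \ref{lm:BG}, the simple structure set of $I\times L$ rel boundary
is $S_{N+1}(F)$. For odd $d$ this vanishes: it is clear for $d=1$, and
otherwise it follows from (W1) and \eqref{eq:gr}. So $h_\eta$ is homotopic to a
homeomorphism.

Let $d$ be even. The Kervaire class of the normal invariant of $h_\eta$ on the
collar lies in $H^2(I\times L,\partial;\Z/2)\cong H_{N-2}(F;\Z/2)=\Z/2$. This
group maps isomorphically to $H_{N-2}(C_\ell;\Z/2)$, since either $N$ is even
or $\ell/d$ is odd. So it suffices to show that the surgery problem over the
annulus $\Sigma=I\times S^1$ has Arf invariant one, where $S^1\subset L$
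generates $F$.

Let $\widetilde S^1\subset S^n$ be the $d$-fold cover of this circle. We may
assume that it lies in a disk of regular values of $\eta$. The transverse
preimage of $\Sigma$ is then the disjoint union of $\Sigma$ and a torus, which
is the product of $\widetilde S^1$ with a fibre of $\eta$. Since $d$ is even,
the mod $2$ surgery kernel is the first homology of this torus.

Choose a stable framing of $\Sigma$. The induced framing on the torus is the
product of the framing pulled back to $\widetilde S^1$ and the Hopf framing of
the fibre. The choice of bundle data over $S^{n+1}$ is immaterial, since the
torus lies in a disk. A stable framing of a circle differs from the Lie
framing by an element of $\pi_1SO=\Z/2$. So its pullback under a cover of even
degree is the Lie framing. The torus therefore represents $\eta^2$, which has
Arf invariant one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
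Section 3 identifies $\SS^{h/s}(X)$ with $\A$. By Lemma \ref{lm:aut}, every
$f\in E(X)$ is simple. For $y\in\SS^s(X)$, Ranicki's composition formula
\cite{R4} gives $f\circ y=[f]+f_*y$. By Lemma \ref{lm:BG}, $f_*$ depends only
on the pair $(\alpha,\nu)$ induced by $f$.

Composing a normal bordism with $f$ changes its based quadratic kernel only by
$\alpha_*$ and by the degree of the lift of $f$. Hence
$f\circ(u\cdot y)=(f_*u)\cdot(f\circ y)$ for $u\in W$. Consequently $f$ acts
on all of $\A$ by
$$a\mapsto[f]+(\alpha,\nu)_*a .$$

Homeomorphisms have $[f]=0$. So the kernel of $E(X)\to\Delta$ acts through
translation by $[h_\eta]$, and $2[h_\eta]=0$. The homeomorphisms of
Lemma \ref{lm:aut} act through $\Delta$. By Lemma \ref{lm:eta}, each orbit of
the translation meets $\A_0$ exactly once. Since $\A_0$ is $\Delta$-invariant,
$\A/E(X)=\A_0/\Delta$.
\end{proof}

Two free involutions with homeomorphic quotients are conjugate
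\cite[Theorem 4.1]{JK}. For higher periods this fails, even for linear actions
and even if we allow a change of generator.

\begin{prop}\label{prop:quot}
Let $4\mid\ell$ and $n\equiv1\pmod4$, $n\geqslant5$. There are two free smooth
$C_\ell$-actions on $S^1\times S^n$ with diffeomorphic quotients which are not
equivariantly homotopy equivalent, even after an automorphism of $C_\ell$.
\end{prop}

\begin{proof}
Take $X$ of type B with $q_1=q_2=1$. Define $\varphi'(g_1)=T$ and
$\varphi'(g_2)=T^{1+d}$. Since $d$ is even, $(1+d)^2\equiv1\pmod\ell$. So
$\varphi'$ is injective on finite subgroups, and its kernel is infinite
cyclic. Thus $(X,\varphi')$ is the quotient of a second action of type B.

The element of $G_2$ which $\varphi'$ sends to $T$ acts on $S^n$ by the scalar
$\zeta^{1+d}$. As $k$ is odd, the invariants of the second action are $q_1=1$
and $q_2=(1+d)^k=1+d$. An automorphism of $C_\ell$ multiplies both $q_i$ by
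the same unit, so it cannot make them equal. Apply Theorem \ref{thm:hom}.
\end{proof}

\section{Counting the actions}

For $X=S^1\times RP^n$, it is shown in \cite[\S3.3]{JK} that the
self-equivalences act on $\A$ through $h_\eta$ and the reflection of $RP^n$.
Both lie in $E(X)$, whatever the period. So this homotopy type contains $2^b$
conjugacy classes if $n\not\equiv3\pmod4$. If $n\equiv3\pmod4$, the classes
are parametrized by $\mathbb N\times(\Z/2)^b$. By
Proposition \ref{prop:twisted}, each homotopy type with
$X=S^1\tilde\times RP^n$ contains $2^b$ classes. Let $\phi$ be Euler's function.

\begin{cor}
Let $\ell>2$. For even $n\geqslant4$, the number of conjugacy classes of free
$C_\ell$-actions on $S^1\times S^n$ is
$$\begin{cases}\phi(\ell)/2&\ell\text{ odd},\\
\phi(\ell)&\ell\equiv0\pmod4,\\
\phi(\ell)(1+2^{b-1})&\ell\equiv2\pmod4.\end{cases}$$
For odd $n\geqslant3$, an equivariant homotopy type contains only finitely
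many conjugacy classes if and only if it has type A and either $d=1$, or $d=2$
and $v\ne1$, or $d=2$ and $n\equiv1\pmod4$.
\end{cor}

\begin{proof}
Let $n$ be even. Only type A with $d\leqslant2$ occurs. For $d=1$ there are
$\phi(\ell)/2$ choices of $\lambda^{\pm1}$, and $v$ is arbitrary. The value
$d=2$ requires $\ell\equiv2\pmod4$. It gives $\phi(\ell)/2$ homotopy types,
with $2^b$ classes each.

Let $n$ be odd. Type A with $d\leqslant2$ was treated above. If
$d\geqslant3$, then $r>0$, so $P$ is infinite in both types. In type B with
$d=2$, the group $\UNil^s_{N+1}$ is infinite.
\end{proof}

\begin{ex}
For $\ell=4$ and $n=2k-1$ there are seven equivariant homotopy types. Two have
$d=1$, and contain one conjugacy class each. Two have type A and $d=2$, and
were counted above. In the other three, $\A_0$ has index two and $\Delta$ has
order two.

One of these three has $X=S^1\times(S^n/C_4)$. There $P=\Z^2$ for even $k$ and
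$P=\Z$ for odd $k$, while $Z\cong NK_1(\Z C_4)$ and $|\NN|=2^{k-1}4^c$.

The last two have type B. There $Z=0$, $|\NN|=4^{k-1}2^c$, and $P$ is the sum
of $(\Z/2)^\infty\oplus(\Z/4)^\infty$ with $\Z\oplus\Z/2$ for even $k$, or
with $(\Z/2)^2$ for odd $k$. So for period four, in contrast with period two,
$\UNil$ contributes in every odd dimension $n\geqslant3$.
\end{ex}

\section{Appendix. The groups UNil}

Write $\UNil_j(R)=\UNil^h_j(R;R,R)$. We use the following results.
\begin{enumerate}
\item[(U1)] For every ring with involution, $\UNil_j(R)$ is isomorphic to
$NL_j(R)=\ker(L_j(R[x])\to L_j(R))$. For a Dedekind ring, the symmetric
analogue of $NL_j$ vanishes \cite{CR}.
\item[(U2)] For $j=0,1$, $\UNil_j(\Z)=0$. Reduction mod $2$ gives an
isomorphism $\UNil_2(\Z)\cong\UNil_2(\F_2)$. The groups $\UNil_*(\F_2)$ are
$2$-periodic and vanish in odd degrees. Finally,
$\UNil_3(\Z)\cong(\Z/2)^\infty\oplus(\Z/4)^\infty$ \cite{CR,CD,BR}.
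\item[(U3)] If $H$ has odd order, then $\UNil_j(\Z H)\cong\UNil_j(\Z)$
\cite{K1}.
\end{enumerate}
The argument below is a twisted version of Khan's use of Rim's square in
\cite{K2}.

\begin{prop}\label{prop:unil}
In the setting of Theorem \ref{thm:B}, suppose $4\nmid d$. Then
$\UNil^s_j\cong\UNil^h_j$. For odd $d$ this group is $\UNil_{j+2}(\Z)$. For
even $d$ it is $\UNil_3(\Z)$ if $j$ is odd, and zero if $j$ is even.
\end{prop}

\begin{proof}
Put $R=\Z F$, and let $R_0$ be the group ring of the odd part of $F$. For even
$d$, Rim's square expresses $R$ as the pullback of $R_0\to R_0/2\leftarrow R_0$.

The rings $R_0\otimes\Z_{(2)}$ and $R_0/2$ are regular, and $NK_i$ commutes
with localization at $2$ \cite{We}. So $NK_0$ and $NK_1$ of all these rings
vanish after localization at $2$. For $R$ with $d$ even this uses the
Mayer--Vietoris sequence, which extends to $K_2$ because both maps are onto.
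The reduced Nil group of the amalgam is $NK_1(R)$ \cite{DKR}. Thus the Tate
cohomology terms in the Rothenberg sequences for $\UNil$ and $NL$ vanish
\cite{C,R2}, and decorations can be ignored.

Multiply both $g_i$ by a suitable element of odd order in $F$. We may then
assume $g_i^2=z$, where $z=1$ for odd $d$, and $z$ has order two for even $d$.
Each bimodule $Rg_i$ is now $R$ with the involution $a\mapsto-z\bar a$. For odd
$d$ the sign shifts the degree by two, and (U3) finishes the proof.

For even $d$, give $\Lambda=M_2(R)$ the involution adjoint to the hyperbolic
$(-z)$-hermitian plane. Hermitian Morita theory identifies $\pm1$-quadratic
forms on free $\Lambda$-modules with $\mp z$-quadratic forms on free
$R$-modules of even rank. This is compatible with duals and with polynomial
and Laurent extensions. Hence $\UNil^h_j\cong\UNil_j(\Lambda)\cong NL_j(\Lambda)$.

In the two copies of $R_0$, the unit $-z$ becomes $-1$ and $+1$. So the
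Mayer--Vietoris sequence of the cartesian square \cite[\S6.3]{R2} is
$$\cdots\to NL_j(\Lambda)\to NL_{j+2}(R_0)\oplus NL_j(R_0)\to NL_j(R_0/2)
\to NL_{j-1}(\Lambda)\to\cdots.$$
The ring $R_0/2$ is a product of $\F_2$, fields with nontrivial involution,
and pairs of fields interchanged by the involution. The pairs contribute
nothing. Each field with nontrivial involution contains an element $a$ with
$a+\bar a=1$. Its quadratic and symmetric $NL$-groups therefore agree, and they
vanish by (U1). Using (U3), the middle map becomes
$$\UNil_{j+2}(\Z)\oplus\UNil_j(\Z)\to\UNil_j(\F_2).$$
By (U2), this is an isomorphism for even $j$, and is $\UNil_3(\Z)\to0$ for odd
$j$. The result follows.
\end{proof}

\end{document}
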